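# A partial-fraction proof of the An–Đoković analogues of Schur's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Đoković constructed two infinite families of zero patterns to which every complex matrix can be reduced by unitary similarity, and computed an integer attached to each pattern. We give short proofs of both theorems, including the exact formulas. The first formula follows by differentiating a partial fraction expansion. The second follows from the fact that the Lagrange basis polynomials sum to 1.

## 1. Introduction

A *pattern* is a set $I$ of off-diagonal positions in an $n\times n$ matrix. It is *universal* if every complex $n\times n$ matrix is unitarily similar to one that vanishes at all positions of $I$. Put $\mu=n(n-1)/2$ and
$$
\chi_I=\prod_{(i,j)\in I}(x_i-x_j),\qquad \chi_n=\prod_{1\le i<j\le n}(x_i-x_j).
$$
Let $\langle\cdot,\cdot\rangle$ be the inner product on $\mathbb R[x_1,\dots,x_n]$ for which the monomials are orthonormal.

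Write $n=4m+r$ with $0\le r<4$. The pattern $\Lambda_n$ consists of all $(i,j)$ with $i\ne j$ and $i+j\le n+1$, except

- $(2k-1,\,n-2k+1)$ and $(n-2k+1,\,2k-1)$ for $1\le k\le m$;
- $(2m+2,\,2m+1)$ if $r=2$ or $3$.

It has $\mu$ positions. For example, $\Lambda_4$ and $\Lambda_7$ are
$$
\begin{bmatrix}
*&0&*&0\\ 0&*&0&*\\ *&0&*&*\\ 0&*&*&*
\end{bmatrix},
\qquad
\left[\begin{array}{cc|ccc|cc}
*&0&0&0&0&*&0\\
0&*&0&0&0&0&*\\ \hline
0&0&*&0&0&*&*\\
0&0&*&*&*&*&*\\
0&0&0&*&*&*&*\\ \hline
*&0&*&*&*&*&*\\
0&*&*&*&*&*&*
\end{array}\right].
$$

The two main results of An and Đoković [1] are the following.

**Theorem 1** ([1, Theorem 5.1]). *The pattern $\Lambda_n$ is universal, and*
$$
\langle\chi_{\Lambda_n},\chi_n\rangle=n!\left(-\tfrac12\right)^{\lfloor (n+1)/4\rfloor}.
$$

**Theorem 2** ([1, Theorem 6.2]). *Let $\sigma\in S_n$, and let $i_1,\dots,i_{n-1}$ be distinct integers with $|i_k|\in\{\sigma(1),\dots,\sigma(k)\}$. Let $J$ consist of one position for each pair $1\le k<j\le n$, namely $(i_k,\sigma(j))$ if $i_k>0$ and $(\sigma(j),-i_k)$ if $i_k<0$. Then $J$ is universal, and*
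$$
\langle\chi_J,\chi_n\rangle=(-1)^\delta\operatorname{sgn}(\sigma)\prod_{k:\,|i_k|=\sigma(k)}(n-k+1),
\qquad \delta=\sum_{k:\,i_k<0}(n-k).
$$

### Previous proofs

After reordering the basis, universality of $\Lambda_4$ says that every $4\times4$ matrix is unitarily tridiagonalizable. Pati [3] proved this by algebraic geometry, and Davidson and Đoković [4] simplified his proof. For general $n$, the only proofs of Theorems 1 and 2 that I know of are those in [1].

The proof of Theorem 1 in [1] uses the theory of harmonic polynomials to turn the inner product into a differential operator applied to $\chi_n$. It then needs four lemmas [1, Lemmas 5.2–5.5]. These establish a congruence involving complete symmetric functions, expand the squares of two differential operators of orders $n-2$ and $n-3$, and evaluate seven coefficients to obtain a recursion. Theorem 2 uses the same congruence and a fifth lemma.

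In both cases universality comes from a criterion of An and Đoković [2]. Its proof uses Euler classes, Borel's presentation of the cohomology of the flag manifold, and invariant theory of Weyl groups. Bhaumik and Mandal [5] later studied converses of this criterion.

### What is new

The statements are those of [1]; the contribution is the proofs.

- For the formula in Theorem 1, the single identity (5) below replaces the four lemmas. It reduces the step from $n-4$ to $n$ to an average of four terms that does not depend on $n$.
- Theorem 2 is proved by Lagrange interpolation and a direct construction of the basis, with no topology.
- No symmetric function theory, harmonic polynomials or presentation of the cohomology ring is needed.

Section 4 proves the universality criterion, so no result of [1] or [2] is assumed. The Euler class idea used there is that of [2], with antisymmetrization in place of Borel's theorem. Symmetrizing rational functions in stages is a classical technique; see [6, 7]. The basis construction in Section 5 combines Schur's eigenvector step with the Gram–Schmidt step familiar from Arnoldi's method and from staircase forms [8].

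## 2. Averaging

The group $S_n$ acts on rational functions by permuting $x_1,\dots,x_n$. Write $\mathbb E$ for the average over $S_n$, and $\mathbb E_H$ for the average over a subgroup $H$.

Every homogeneous polynomial $f$ of degree $\mu$ satisfies
$$
\sum_{w\in S_n}\operatorname{sgn}(w)\,wf=\langle f,\chi_n\rangle\,\chi_n. \tag{1}
$$
Indeed, the left side is alternating of degree $\mu$, so it equals $\lambda\chi_n$ for a constant $\lambda$. The Vandermonde determinant $\chi_n$ has $n!$ monomials, each with coefficient $\pm1$. Taking inner products with $\chi_n$ therefore gives $n!\langle f,\chi_n\rangle=n!\,\lambda$.

Dividing (1) by $\chi_n$ gives
$$
\langle f,\chi_n\rangle=n!\;\mathbb E(f/\chi_n). \tag{2}
$$
Since $\mathbb E=\mathbb E\,\mathbb E_H$, we may average in stages:
$$
\mathbb E(gh)=\mathbb E(g\,\mathbb E_Hh)\qquad\text{if $g$ is $H$-invariant.} \tag{3}
$$

## 3. The formula in Theorem 1

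Put $R_n=\chi_{\Lambda_n}/\chi_n$. By (2), we must show that
$$
\mathbb ER_n=(-1/2)^{\lfloor(n+1)/4\rfloor}.
$$
We use induction on $n$. We have $R_0=R_1=R_2=1$. Also $R_3=(x_3-x_1)/(x_2-x_3)$, which has average $-1/2$ under $x_2\leftrightarrow x_3$.

Let $n\ge4$, and write
$$
a=x_1,\quad b=x_2,\quad c=x_{n-1},\quad d=x_n,\quad
\mathbf y=(x_3,\dots,x_{n-2}),\quad q(t)=\prod_{j=3}^n(t-x_j).
$$

**Step 1: remove the border.** The positions of $\Lambda_n$ with both indices in $\{3,\dots,n-2\}$ form a shifted copy of $\Lambda_{n-4}$. The others are the $2n-5$ positions
$$
(1,j)\quad(2\le j\le n,\ j\ne n-1),\qquad (2,j)\quad(3\le j\le n-1),
$$
and their transposes. As $2n-5$ is odd,
$$
\chi_{\Lambda_n}=-\left(\frac{(a-b)\,q(a)\,q(b)}{(a-c)(b-d)}\right)^2\chi_{\Lambda_{n-4}}(\mathbf y).
$$
Collecting the factors of $\chi_n$ that involve $a,b,c$ or $d$ gives
$$
\chi_n=-(a-b)\,q(a)\,q(b)\,\frac{q'(c)\,q'(d)}{c-d}\,\chi_{n-4}(\mathbf y).
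$$
Hence $R_n=F\cdot R_{n-4}(\mathbf y)$, where
$$
F=(a-b)\,q(a)\,q(b)\cdot\frac{c-d}{q'(c)\,q'(d)\,(a-c)^2(b-d)^2}.
$$
The function $F$ is symmetric in $\mathbf y$. By (3) and the induction hypothesis, it suffices to prove $\mathbb EF=-1/2$.

**Step 2: differentiate a partial fraction expansion.** Let $u$ and $v$ range over the roots $x_3,\dots,x_n$ of $q$. Since $\deg q\ge2$,
$$
\frac1{q(t)}=\sum_u\frac1{q'(u)(t-u)},\qquad
\frac t{q(t)}=\sum_u\frac u{q'(u)(t-u)}.
$$
Therefore
$$
\sum_{u\ne v}\frac{u-v}{q'(u)\,q'(v)\,(a-u)(b-v)}=\frac{a-b}{q(a)\,q(b)}. \tag{4}
$$
Apply $\partial^2/\partial a\,\partial b$. With $\alpha=\sum_u 1/(a-u)$ and $\beta=\sum_v 1/(b-v)$, the right side becomes
$$
\frac{(a-b)\alpha\beta+\alpha-\beta}{q(a)\,q(b)}.
$$
Here $\alpha-\beta=-\sum_u\frac{a-b}{(a-u)(b-u)}$ cancels the terms with $u=v$ in $(a-b)\alpha\beta$. Multiplying the differentiated identity by $(a-b)q(a)q(b)$, we obtain
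$$
(a-b)\,q(a)\,q(b)\sum_{u\ne v}\frac{u-v}{q'(u)\,q'(v)\,(a-u)^2(b-v)^2}
=\sum_{u\ne v}\frac{(a-b)^2}{(a-u)(b-v)}. \tag{5}
$$
The permutations of $x_3,\dots,x_n$ fix $a$, $b$ and $q$, and send $(c,d)$ equally often to each pair $(u,v)$ with $u\neq v$. So (5) says that $F$ has the same average over these permutations as
$$
G=\frac{(a-b)^2}{(a-c)(b-d)}.
$$
In particular, $\mathbb EF=\mathbb EG$.

**Step 3: average four terms.** The average of $G$ over the group generated by $a\leftrightarrow c$ and $b\leftrightarrow d$ is
$$
\frac{(a-b)^2-(c-b)^2-(a-d)^2+(c-d)^2}{4(a-c)(b-d)}=-\frac12 .
$$
Thus $\mathbb EF=\mathbb EG=-1/2$. ∎

## 4. Universality

The following criterion, due to An and Đoković [2], completes the proof of Theorem 1.

**Proposition.** *If $|I|=\mu$ and $\langle\chi_I,\chi_n\rangle\ne0$, then $I$ is universal.*

We use three textbook facts about Euler classes [9, 10].

1. The Euler class of a direct sum of complex line bundles is the product of their first Chern classes. For line bundles, $c_1(\operatorname{Hom}(L,L'))=c_1(L')-c_1(L)$.
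2. An oriented vector bundle with a nowhere vanishing section has Euler class zero.
3. The Euler class of the tangent bundle of a closed oriented manifold evaluates to the Euler characteristic.

*Proof.* Let $\mathcal F_n$ be the manifold of $n$-tuples $(\ell_1,\dots,\ell_n)$ of mutually orthogonal lines in $\mathbb C^n$, and let $\pi_i$ be the orthogonal projection onto $\ell_i$. Regard $\ell_i$ as a line bundle on $\mathcal F_n$, and put $\xi_i=c_1(\ell_i)\in H^2(\mathcal F_n;\mathbb R)$. By fact 1, for any pattern $K$ the bundle
$$
V_K=\bigoplus_{(i,j)\in K}\operatorname{Hom}(\ell_j,\ell_i)
$$
has Euler class $\chi_K(\xi)$.

The tangent space of $\mathcal F_n$ at $(\ell_1,\dots,\ell_n)$ consists of the skew-Hermitian operators $X$, modulo those preserving every $\ell_i$. The map $X\mapsto(\pi_iX|_{\ell_j})_{i<j}$ identifies the tangent bundle with $V_{\{(i,j):\,i<j\}}$, and thereby orients it. The Euler characteristic of $\mathcal F_n$ is $n!$, because $\mathcal F_n$ fibres over $\mathbb{CP}^{n-1}$ with fibre $\mathcal F_{n-1}$. So $\chi_n(\xi)\neq0$ by fact 3.

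Suppose that a matrix $A$ cannot be unitarily reduced to the pattern $I$. Since permutation matrices are unitary, it cannot be reduced to any relabelled pattern $w(I)$, $w\in S_n$. Thus the section $(\pi_iA|_{\ell_j})_{(i,j)\in w(I)}$ of $V_{w(I)}$ vanishes nowhere. By fact 2, $(w\chi_I)(\xi)=0$ for every $w$. Substituting the commuting classes $\xi_i$ into (1) gives
$$
\langle\chi_I,\chi_n\rangle\,\chi_n(\xi)=0,
$$
a contradiction. ∎

## 5. Proof of Theorem 2

Relabelling the indices by $\sigma^{-1}$ preserves universality and multiplies the inner product by $\operatorname{sgn}(\sigma)$. We may therefore assume that $\sigma$ is the identity. Put $r_k=|i_k|\le k$.

The position belonging to $k<j$ is $(r_k,j)$ or $(j,r_k)$, according to the sign of $i_k$. Since $r_k<j$, this position determines $j$ and $i_k$, and hence $k$. So the $\mu$ listed positions are distinct.

**The formula.** We have
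$$
\frac{\chi_J}{\chi_n}=(-1)^\delta f_1\cdots f_{n-1},\qquad
f_k=\prod_{j>k}\frac{x_{r_k}-x_j}{x_k-x_j}.
$$
If $r_k=k$, then $f_k=1$. If $r_k<k$, then $f_k$ is a Lagrange basis polynomial for the nodes $x_k,\dots,x_n$, evaluated at $x_{r_k}$. These basis polynomials sum to 1, so the average of $f_k$ over the permutations of $x_k,\dots,x_n$ is $1/(n-k+1)$.

The factors $f_1,\dots,f_{k-1}$ are symmetric in $x_k,\dots,x_n$. Applying (2), and then (3) for $k=n-1,\dots,1$, gives
$$
\langle\chi_J,\chi_n\rangle
=(-1)^\delta\,n!\prod_{k:\,r_k<k}\frac1{n-k+1}
=(-1)^\delta\prod_{k:\,r_k=k}(n-k+1).
$$

**Universality.** This follows from the Proposition, but there is also a direct construction. Given $A$, put $B_k=A^*$ if $i_k>0$ and $B_k=A$ if $i_k<0$. The matrix of $A$ in an orthonormal basis $e_1,\dots,e_n$ vanishes on $J$ exactly when
$$
B_ke_{r_k}\in\operatorname{span}(e_1,\dots,e_k)\qquad(1\le k<n). \tag{6}
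$$
Having chosen $e_1,\dots,e_{k-1}$, let $W$ be their orthogonal complement and $P$ the orthogonal projection onto $W$.

- If $r_k=k$, let $e_k$ be a unit eigenvector of $PB_k|_W$.
- If $r_k<k$, let $e_k\in W$ be a unit vector with $PB_ke_{r_k}\in\mathbb Ce_k$.

In both cases (6) holds for $k$. Finally, choose $e_n$ to complete the orthonormal basis. ∎

## 6. Two consequences

**The second analogue of Schur's theorem** ([1, Proposition 6.4]). In Theorem 2, let $\sigma$ have the values $1,n,2,n-1,\dots$ and let $(i_k)=(1,-1,2,-2,\dots)$. Then $J$ is
$$
\Pi_n=\{(i,j):i+j\le n,\ i\ne j\}\cup\{(i,n+1-i):2i\le n\}.
$$
The permutation $\sigma$ has $\sum_{k\text{ even}}(n-k)=\delta$ inversions, and $|i_k|=\sigma(k)$ exactly when $k$ is odd. Hence $\Pi_n$ is universal and $\langle\chi_{\Pi_n},\chi_n\rangle=n!!$.

**Nonsingularity.** In [1], a pattern $I$ is called *nonsingular* if $\chi_I$ lies outside the ideal generated by the symmetric polynomials without constant term. Antisymmetrization commutes with multiplication by symmetric polynomials and annihilates all polynomials of degree less than $\mu$. It therefore annihilates the degree $\mu$ part of that ideal. By (1) and the two formulas, all the patterns of Theorems 1 and 2 are nonsingular.
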